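\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exceptional Points of Every Order in the Hydrogen Atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the hydrogen atom in static electric and magnetic fields has exceptional points of every order. For each $n\ge2$ and every sufficiently weak uniform magnetic field, $n$ resonances of the $n$th shell can be merged into one Jordan block by tuning $2n-2$ real parameters of the electric field. This is the smallest number for which such a degeneracy is stable. For $n=2$ both fields are uniform, for $n=3$ a weak field gradient is added, and higher orders use higher multipoles. The required couplings are obtained in closed form in terms of a single tunneling width.
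\end{abstract}

\maketitle

At an exceptional point of order $n$, $n$ eigenvalues of a non-Hermitian operator coincide and only one eigenvector survives \cite{Kato,Heiss}. For atoms in static fields such points were discovered by Cartarius, Main, and Wunner, who located second-order branch points of hydrogen in crossed fields by numerical diagonalization \cite{CMW07}. They later extended their list to 17 points and described three resonances which come close to a triple coalescence without reaching it \cite{CMW09}. Further second-order points have been computed in parallel fields \cite{Feld,Ober}. To our knowledge, the published results for this system are all numerical and all of order two. Higher orders are well understood in matrix models \cite{Graefe}, including models with a single loss channel \cite{AT,Wiersig}, and have been considered for arrays of Rydberg ensembles \cite{Zhang}. A single atom poses two difficulties. Its decay rates are not free parameters, because they are set by tunneling. Moreover, a Jordan block of size $n$ imposes $2n-2$ real conditions \cite{Arnold}, whereas uniform fields offer only two strengths and one angle. A stable point of order three or more therefore needs additional controls.

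In this Letter we prove that exceptional points of every order occur in the full Schr\"odinger equation of hydrogen, and that $2n-2$ electrostatic controls suffice. We start from the known fact that, in parallel fields of a suitable ratio, the linear Stark and Zeeman splittings cancel for $n$ states of the $n$th shell \cite{Demkov,Sadov}. We show that one of these states ionizes much faster than the others, and that weak multipole fields can join all $n$ of them into an arbitrary nearest-neighbor chain. The $n$ resonances can then be placed at will, subject to a sum rule.

The mechanism is seen in the $n\times n$ matrix
\begin{equation}
 \bm T=\bm J-\ii n\,\bm e_0\bm e_0^T ,
 \label{model}
\end{equation}
where $\bm e_0=(1,0,\dots,0)^T$ and $\bm J$ is real, symmetric, tridiagonal, and traceless, with off-diagonal elements $b_1,\dots,b_{n-1}>0$. By a theorem of Arlinski\u{\i} and Tsekanovski\u{\i} \cite{AT}, any $n$ numbers, not necessarily distinct, with
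\begin{equation}
 \im\zeta_j<0,\qquad \zeta_1+\dots+\zeta_n=-\ii n
 \label{zeta}
\end{equation}
are the eigenvalues of exactly one such matrix. We have $\det(\zeta-\bm T)=D_n+\ii nD_{n-1}$, where $D_n=\det(\zeta-\bm J)$ and $D_{n-1}$ is the minor without the first row and column. Euclid's algorithm for these two real polynomials returns $\bm J$, and it divides only by the numbers $b_j^2$. Thus the map from the $2n-2$ real parameters of $\bm J$ to the $n-1$ free complex coefficients of $\det(\zeta-\bm T)$ has a smooth left inverse, and is a local diffeomorphism. For $\zeta_1=\dots=\zeta_n=-\ii$ we need $nD_{n-1}/D_n=\tan[n\arctan(1/\zeta)]$. The classical continued fraction of this function \cite{AS} shows that the diagonal of $\bm J$ then vanishes and
\begin{equation}
 b_j^2=\frac{n^2-j^2}{4j^2-1}.
 \label{bj}
\end{equation}

We realize this model in the hydrogen atom, taken nonrelativistic and with infinite nuclear mass as in Ref.~\cite{CMW07}. Fix $n\ge2$ and put $\kappa=1/n$ and $E_n=-\kappa^2/2$. A uniform magnetic field $\gamma$ points along the $z$ axis. In atomic units,
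\begin{equation}
 H=\frac12\bm\Pi^2-\frac1r+fz+\sum_{l=1}^{n-1}\sum_{q=0}^{1}a_{lq}\,\chi_l(r)\,Y_{lq},
 \qquad f=\frac{\gamma}{3n},
 \label{H}
\end{equation}
with $\bm\Pi=\bm p+\frac\gamma2(-y,x,0)$ and the harmonic polynomials
\[
 Y_{l0}=r^lP_l(z/r),\qquad Y_{l1}=x\,r^{l-1}P_l'(z/r).
\]
We set $\chi_1=1$, so that $f_z=f+a_{10}$ and $a_{11}$ are the components of a uniform electric field. For $l\ge2$, $\chi_l$ is a fixed smooth function which decreases from $1$ for $r\le R$ to $0$ for $r\ge R+1$. These terms are the potentials of charges at distances between $R$ and $R+1$ from the nucleus, and they are absent for $n=2$. The $2n-2$ numbers $a=(a_{lq})$ are the controls. We study the resonances near
\[
 \bar E=E_n-\tfrac12(n-1)\gamma .
\]
The letters $c$ and $C$ denote positive constants independent of $\gamma$, and $o(1)$ refers to $\gamma\to0$.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $n\ge2$, a sufficiently large $R$, a number $0<\delta<1/6$, and numbers $\zeta_j$ obeying Eq.~\eqref{zeta}. The following holds for all sufficiently small $\gamma>0$.}

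\emph{(a) There is a real setting $a^0=O(\gamma^2)$ with all $a^0_{l1}=0$ at which $n$ resonances have a common real part $E_c=\bar E+O(\gamma^2)$. The largest of their widths, $\Gamma$, satisfies}
\begin{equation}
 cG\le\Gamma\le Cf^{-2\delta}G,\qquad G=f^{1-2n}e^{-2/(3n^3f)} .
 \label{G}
\end{equation}

\emph{(b) There is a real setting $a=a^0+\frac{\Gamma}{2n}[\tau^*+o(1)]$, with $\tau^*$ given by Eq.~\eqref{tau} below, at which these resonances, counted with algebraic multiplicity, are exactly}
\begin{equation}
 E_*+\frac{\Gamma}{2n}\,\zeta_j,\qquad j=1,\dots,n .
 \label{placed}
\end{equation}
\emph{Here $\re E_*=E_c+O(\Gamma)$ and $\im E_*=o(\Gamma)$. Each distinct resonance has only one eigenvector.}

\emph{(c) Consider the monic polynomial whose roots are the $n$ resonances measured from their mean. Near this setting, its $n-1$ free complex coefficients are smooth local coordinates in the space of real controls.}
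\medskip

The choice $\zeta_j=-\ii$ gives an exceptional point of order $n$ with width $[1+o(1)]\Gamma/n$. Other choices give simultaneous exceptional points whose orders form any partition of $n$. The proof has four steps. We reduce the problem exactly to an $n\times n$ matrix, evaluate the action of the controls, estimate the widths, and pass to the limit \eqref{model}.

For the first step, the resonances are uncovered by exterior complex rotation \cite{Simon,Herbst} of the coordinate along the field. We treat complex parameters in the domain
\begin{equation}
 |E-\bar E|\le f^{7/4},\qquad |a_{lq}|\le f^{7/4}.
 \label{dom}
\end{equation}
The unbounded term $a_{11}x$ is first removed at large $|x|$ by a shear. Let $\sigma(x)=\operatorname{sgn}(x)\max(|x|-f^{-1/2},0)$ and $\varepsilon=a_{11}/f_z$, and take $z+\varepsilon\sigma(x)$ as the new $z$. Next define $t_1$ by $ft_1=\kappa^2/2-f^{2/3}$, so that the plane $z=-t_1$ lies just inside the outer edge of the barrier. Replace $z$ by
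\[
 Z(z)=\begin{cases} z,& z\ge-t_1,\\ -t_1+e^{\ii\vartheta}(z+t_1),& z<-t_1,\end{cases}
 \qquad \vartheta=\frac\pi3 .
\]
The rotated operator $H-E$, multiplied by $Z'$, has the quadratic form
\begin{align}
 h_E[u]&=\int\Bigl\{Z'\bigl[\tfrac12|\bm\Pi_\perp u|^2+(U-E)|u|^2\bigr]
 +\frac{1+\varepsilon^2\sigma'^2}{2Z'}|p_zu|^2
 +\varepsilon\sigma'\re\bigl(\overline{\Pi_xu}\,p_zu\bigr)\Bigr\}\dd^3r ,
 \label{form}\\
 U&=-\bigl[\rho^2+(Z-\varepsilon\sigma)^2\bigr]^{-1/2}+f_zZ+a_{11}(x-\sigma)
 +\sum_{l\ge2,\,q}a_{lq}\chi_lY_{lq},\nonumber
\end{align}
where $\rho^2=x^2+y^2$. We write $h_E(v,u)$ for the associated sesquilinear form and use the norm
\[
 \|u\|_*^2=\int\bigl(|\bm\Pi u|^2+w|u|^2\bigr)\dd^3r,\qquad w=f^{2/3}+f|z+t_1| .
\]
Since $0\le\arg Z^2<2\pi/3$ and $|\sigma|\le\rho$, the Coulomb term is analytic in $\varepsilon$ and bounded by $C/r$. By the Hardy and diamagnetic inequalities, $h_E$ is uniformly bounded in the norm $\|\cdot\|_*$. It is analytic in $(E,a)$. If $\mathcal P$ projects onto the field-free shells $1,\dots,n$, then
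\begin{equation}
 \re h_E[u]\ge c\|u\|_*^2-C\|\mathcal Pu\|^2 .
 \label{coerc}
\end{equation}

To prove Eq.~\eqref{coerc} we may take $a=0$ and $E=E_n$. Indeed, $\varepsilon=O(f^{3/4})$, $f^{7/4}|Z|\le Cf^{1/12}w$, and $f\le f^{1/3}w$, so the omitted terms are $o(1)\|u\|_*^2$. Split $u$ with a quadratic partition of unity which varies on $f^{-1/4}\le r\le2f^{-1/4}$. The localization error is $O(f^{1/2})\|u\|_*^2$. On the inner piece the external potentials are $O(f^{3/4})$, and the inequality follows from the spectral gap of the free atom. On the outer piece $1/r=o(w)$ and $\re Z'^{\pm1}\ge\frac12$, while $\re[Z'(fZ-E_n)]$ equals $w$ for $z>-t_1$ and $w/2$ for $z<-t_1$. The projection of the outer piece under $\mathcal P$ is smaller than any power of $f$ times $\|u\|_*$. Adding the two pieces gives Eq.~\eqref{coerc}.

For real $a$, the eigenvalues defined by Eq.~\eqref{form} belong to the continued resolvent of the self-adjoint operator \eqref{H}. To see this, take $E=E_n+\ii s$ with $s$ large and allow any angle $0<\vartheta\le\pi/3$. The phases of the terms in Eq.~\eqref{form} give
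\[
 -\im\bigl(e^{-5\ii\vartheta/4}h_E[u]\bigr)\ge c\vartheta\|u\|_*^2+\|u\|^2 .
\]
The rotated equation with a source in $r<R$ thus has a unique solution, bounded in $L^2$ uniformly in $\vartheta$. Its restriction to $z>-t_1$ is analytic in the slope $e^{\ii\vartheta}$. It is unchanged when the slope is multiplied by a positive number, so it is independent of $\vartheta$. By local elliptic estimates, a weak limit for $\vartheta\to0$ solves the unrotated equation. This limit is $(H-E)^{-1}$ applied to the source, because $H$ is essentially self-adjoint on $C_0^\infty$ \cite{LS}. Finally, Eq.~\eqref{coerc} holds for $|E-E_n|\le Cf$ and near the whole half line $s\ge0$, since $\im E>0$ only increases $\re h_E$. The analytic Fredholm theorem therefore continues the resolvent, cut off to $r<R$, into the domain \eqref{dom}.

Let $\Psi$ be a field-free state of the shell $\nu\le n$. It decays exponentially, so the shear and the rotation affect its matrix elements by less than any power of $f$. Hence, for all $v$,
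\begin{equation}
 h_E(v,\Psi)=\Bigl\langle v\Bigl|E_\nu-E+f\bigl(z+\tfrac{3n}2L_z\bigr)+\sum a_{lq}\chi_lY_{lq}\Bigr|\Psi\Bigr\rangle+O(f^2)\|v\|_* ,
 \label{first}
\end{equation}
and likewise with the arguments exchanged. By Eq.~\eqref{coerc}, the block of $h_E$ on $\ker\mathcal P$ has a uniformly bounded inverse. Its coupling to the range of $\mathcal P$ is $O(f)$, so eliminating it adds a term $O(f^2)$. The same is true for the shells $\nu<n$.

Within the $n$th shell, $z+\frac{3n}2L_z$ is diagonal in the parabolic basis $|n_1n_2M\rangle$ \cite{LL}, with eigenvalues $\frac{3n}2(2n_1+|M|+M+1-n)$. The lowest eigenvalue belongs to the $n$ states with $n_1=0$ and $M=-m\le0$,
\begin{equation}
 \Psi_m\propto(-1)^me^{-\ii m\varphi}(\alpha\beta)^{m/2}e^{-(\alpha+\beta)/2}L^m_{n-1-m}(\beta),
 \qquad m=0,\dots,n-1 .
 \label{states}
\end{equation}
Here $n\alpha=\xi=r+z$ and $n\beta=\eta=r-z$. The other states of the shell lie higher by at least $3nf$ and couple to these by $O(f^{7/4})$. Eliminating them adds $O(f^{5/2})$. We are left with the $n\times n$ matrix
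\begin{equation}
 \bm F(E,a)=\bar E-E+\sum a_{lq}\bm M_{lq}+\bm R(E,a),\qquad
 (\bm M_{lq})_{m'm}=\langle\Psi_{m'}|\chi_lY_{lq}|\Psi_m\rangle .
 \label{F}
\end{equation}
The remainder $\bm R$ is analytic and $O(f^2)$ in the domain \eqref{dom}. By Cauchy's estimate, its first derivatives are $O(f^{1/4})$ in the domain with half the radii.

These eliminations are exact Schur complements, so they preserve algebraic and geometric multiplicities \cite{SZ}. They express $h_E^{-1}$ as an analytic term plus $\bm F^{-1}$ multiplied on both sides by analytic vectors $\Psi_m+o(1)$. These vectors remain independent on $r<R$. The continued resolvent and $\bm F^{-1}$ thus have the same poles, with the same orders.

In the second step we show that the controls produce every real symmetric tridiagonal matrix, up to a multiple of the identity. The matrices $\bm M_{lq}$ are real and symmetric, and their elements vanish unless $|m'-m|=q$. Consider first $R=\infty$. With $d=l-q$ and $\Omega_j=\binom lj\binom l{j+q}$, the standard expansion of the Jacobi polynomials reads
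\[
 Y_{lq}=c_{lq}\bigl(2\sqrt{\alpha\beta}\cos\varphi\bigr)^q\sum_{j=0}^d(-1)^j\Omega_j\,\alpha^{d-j}\beta^j,
 \qquad c_{lq}=\Bigl(\frac n2\Bigr)^l\Bigl(\frac{l+1}2\Bigr)^q .
\]
The volume element is proportional to $\alpha+\beta$, whose mean with respect to $|\Psi_m|^2\dd\alpha\,\dd\beta$ is $2n$. The integrals over $\alpha$ are gamma functions. Those over $\beta$ follow from $L^m_p=\sum_i(-1)^i\binom jiL^{m+j}_{p-i}$ and orthogonality. The result is
\begin{align}
 (\bm M_{lq})_{m+q,m}&=[(m+1)(n-1-m)]^{q/2}\,p_{lq}(m),\nonumber\\
 p_{lq}(m)&=\frac{c_{lq}}{2n}\sum_{j=0}^d(-1)^j\Omega_j\bigl(A_{d+1-j}B_j+A_{d-j}B_{j+1}\bigr),
 \label{plq}
\end{align}
where, in terms of rising factorials,
\[
 A_j=(m+q+1)_j,\qquad
 B_j=\sum_{i=0}^j(-1)^i\binom ji\binom{j+q}{i+q}(n)_{j-i}\,(m+q+1-n)_i .
\]
As polynomials in $m$ these begin with
\begin{align*}
 A_j&=m^j+\tfrac12j(j+1+2q)\,m^{j-1}+\dots,\\
 (-1)^jB_j&=m^j+\bigl[\tfrac12j(j+1+2q)-nj(j+q+1)\bigr]m^{j-1}+\dots .
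\end{align*}
In the $j$th term of the sum in Eq.~\eqref{plq} the power $m^{d+1}$ cancels, and $m^d$ has the coefficient $\Omega_j[d-2j+n(2j+q+2)]$. Since $\Omega_j=\Omega_{d-j}$ and $\sum_j\Omega_j=\binom{2l}{d}$,
\begin{equation}
 p_{lq}(m)=c_{lq}\,\frac{l+2}2\binom{2l}{l-q}m^{l-q}+\text{lower powers}.
\end{equation}
The degree is exactly $l-q$. Thus $1,p_{10},\dots,p_{n-1,0}$ form a basis of the functions on $m=0,\dots,n-1$, and $p_{11},\dots,p_{n-1,1}$ form a basis of the functions on $m=0,\dots,n-2$. Linear independence persists for all sufficiently large $R$, because the matrix elements converge. For the matrix $\bm J$ belonging to the $\zeta_j$ there is consequently a unique real $\tau^*$ with
\begin{equation}
 \sum\tau^*_{lq}\bm M_{lq}=\bm J+\text{const}.
 \label{tau}
\end{equation}

If all $a_{l1}$ vanish, $L_z$ is conserved and $\bm F$ is diagonal. For $|a|\le cf^{7/4}$ its $m$th element has one zero,
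\[
 E^{(m)}(a)=\bar E+\sum_la_{l0}(\bm M_{l0})_{mm}+O(f^2),
\]
and the remainder has derivatives $O(f^{1/4})$. The $n-1$ equations $\re E^{(m)}=\re E^{(0)}$ have an invertible linear part. By contraction they have a real solution $a^0=O(f^2)$. We write $E^{(m)}(a^0)=E_c-\ii\Gamma_m/2$. The eliminations above show that the corresponding eigenfunction satisfies $\|\psi-\Psi_m\|_*=O(f)$, and hence $\|\psi-\Psi_m\|\to0$.

The third step is to prove that, at $a^0$,
\begin{equation}
 |\Gamma_m|\le Cf^{m-2\delta}G,\qquad \Gamma_0\ge cG .
 \label{widths}
\end{equation}
Without the magnetic field and the multipoles this would follow from the known Stark widths \cite{DK,HS}. The Hamiltonian \eqref{H} does not separate, however, and the diamagnetic term has an effect of order one across the barrier. We use an Agmon estimate \cite{Agmon} in parabolic coordinates for the upper bound, and a projection onto the lowest Landau level for the lower bound.

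Let $h_{\rm out}$ and $N^2$ be the contributions of $z<-t_1$ to $h_E$ and to $\|\psi\|_*^2$. The imaginary part of $h_E[\psi]=0$ gives
\begin{equation}
 [1+o(1)]\,\Gamma_m=-2\im h_{\rm out}[\psi],\qquad\text{so that}\quad|\Gamma_m|\le CN^2 .
 \label{flux}
\end{equation}
Put $k(t)=(\kappa^2-2ft)^{1/2}$ and $S(t)=\int_0^tk$. Then $k(t_1)=\sqrt2f^{1/3}$ and $S(t_1)=\kappa^3/(3f)+O(1)$. For fixed $\lambda$ and $C_1$, and a large constant $t_0\ge R+2$, we have
\begin{equation}
 \int_L^t\Bigl(k^2-\frac{2\lambda}{t'}-C_1f\Bigr)^{1/2}\dd t'=S(t)-S(L)-n\lambda\ln\frac tL+O(1)
 \label{wkb}
\end{equation}
uniformly for $t_0\le L\le t\le t_1$. This follows by expanding the root, because $1/k-n=O(ft/k)$ and the integrals of $f/k$ and $t^{-2}k^{-3}$ over $[t_0,t_1]$ are bounded.

Choose $\lambda=1-\kappa(m+1)/2+\kappa\delta$. For $\eta\ge2t_0$ let $\Phi(\eta)$ be the integral \eqref{wkb} from $t_0$ to $\min(\eta/2,t_1)$. Define the weight $\omega=e^{\Phi}$ there, and let it fall linearly to zero on $2t_0-1\le\eta\le2t_0$. It is constant wherever the coordinate is rotated. With $u=\omega\psi$, the equation $\re h_E(\omega^2\psi,\psi)=0$ becomes
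\begin{equation}
 \re h_E[u]-\frac12\int|\nabla\omega|^2|\psi|^2\dd^3r=0 .
 \label{agmon0}
\end{equation}
The layer $\eta<2t_0$ contributes at least $-C$. In the region $\eta>2t_1$, which contains $z<-t_1$, we have $1/r=O(f)$, so the integrand is at least $c(|\bm\Pi u|^2+w|u|^2)$. In the remaining region the multipoles vanish, $|\bm\Pi u|^2\ge|\nabla u|^2-\gamma m|u|^2$, and $\dd^3r=\frac14(\xi+\eta)\,\dd\xi\,\dd\eta\,\dd\varphi$. For a suitable $C_1$, its contribution is at least
\[
 \frac12\int\Bigl\{\xi|\partial_\xi u|^2+\Bigl[\frac{m^2}{4\xi}+\frac{\kappa^2-C_1f}4\,\xi-1
 +\frac{\kappa^2-f\eta-C_1f}4\,\eta-\eta\Phi'^2\Bigr]|u|^2\Bigr\}\dd\xi\,\dd\eta\,\dd\varphi .
\]
The terms containing $\xi$ form a radial oscillator with lowest eigenvalue $\frac12(m+1)(\kappa^2-C_1f)^{1/2}$. The last two terms in the square bracket add up to $\lambda$. The total coefficient of $|u|^2$ is therefore at least $\kappa\delta-O(f)>0$. Equation \eqref{agmon0} now yields
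\begin{equation}
 \int_{\eta>2t_0}e^{2\Phi}\frac{|\psi|^2}{r}\,\dd^3r+e^{2\Phi(2t_1)}N^2\le C .
 \label{agmon}
\end{equation}
By Eq.~\eqref{wkb}, with $2n\lambda=2n-1-m+2\delta$, this implies
\begin{equation}
 N^2\le Cf^{m-2\delta}G ,
 \label{N}
\end{equation}
which proves the upper bound in Eq.~\eqref{widths}.

For the lower bound let $m=0$ and $t=-z$. With the lowest Landau function $g=e^{-\gamma\rho^2/4}$, put $v(t)=\int g\psi\,\dd x\,\dd y$. Since $1/t-1/r=\xi/(tr)$, the Schr\"odinger equation gives, on $[t_0,t_1]$,
\begin{equation}
 v''=Qv+2I,\qquad I=\int\frac{g\,\xi\,\psi}{tr}\,\dd x\,\dd y,\qquad
 Q=\gamma-2E-2f_zt-\frac2t=K^2+O(f),
 \label{ode}
\end{equation}
where $K=(k^2-2/t)^{1/2}$. Fix $L\ge t_0$ and take $f\le L^{-2}$. Let $\tilde v$ solve $\tilde v''=Q\tilde v$ with $\tilde v(L)=L^{-n}e^{\kappa L}$ and $\tilde v'(L)=\kappa\tilde v(L)$. Differentiating $\mathcal E=K|\tilde v|^2+|\tilde v'|^2/K$ gives
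\[
 \frac{\mathcal E'}{\mathcal E}\le\Bigl(4K^2+\frac{K'^2}{K^2}\Bigr)^{1/2}+\frac{Cf}K
 \le2K+\frac{K'^2}{4K^3}+\frac{Cf}K .
\]
The last two terms have bounded integrals over $[t_0,t_1]$. By Eq.~\eqref{wkb}, with constants independent of $L$,
\begin{equation}
 \mathcal E(t)^{1/2}\le Ct^{-n}e^{S(t)}\le Ct^{\delta-1/2}e^{\Phi(2t)} .
 \label{grow}
\end{equation}

The Wronskian $W=v\tilde v'-v'\tilde v$ obeys $W'=-2I\tilde v$. On a plane of fixed $t$ we have $\eta=2t+\xi$, $\dd x\,\dd y=2\pi r\,\dd\xi$, and
\begin{equation}
 g^2e^{2\Phi(2t)-2\Phi(\eta)}\le e^{-c\xi}.
 \label{tail}
\end{equation}
For $\eta\le t_1$ this holds because $\Phi'\ge c$ there. For $\eta\ge t_1$ it holds because $g^2=e^{-\gamma\xi\eta/2}$ and $\gamma t_1\ge c$. The Cauchy--Schwarz inequality and Eqs.~\eqref{agmon}, \eqref{grow}, and \eqref{tail} give
\begin{equation}
 |W(t_1)-W(L)|\le C\Bigl(\int_L^{t_1}\frac{t^{2\delta-3}}{k}\,\dd t\int_0^\infty\xi^2e^{-c\xi}\dd\xi\Bigr)^{1/2}\le CL^{\delta-1}.
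 \label{W}
\end{equation}

Now let $f\to0$ at fixed $L$. Then $\psi\to\Psi_0$, and Eqs.~\eqref{agmon} and \eqref{tail} control large $\xi$ uniformly. Hence $v$ and $I$ converge in $L^1(L,L+1)$, and by Eq.~\eqref{ode} $v$ and $v'$ converge uniformly there. According to Eq.~\eqref{states}, the limit $\int\Psi_0\,\dd x\,\dd y$ is $e^{-\kappa t}$ times a polynomial in $t$ with leading term $v_0t^n$, $v_0\ne0$. Thus $W(L)\to2\kappa v_0+O(1/L)$. Choosing first $L$ large and then $f$ small, we obtain $|W(t_1)|\ge c$ from Eq.~\eqref{W}.

Let $\hat\psi_\nu$ be the component of $\psi$ at $t=t_1$ in the normalized Landau state of energy $\gamma(\nu+\frac12)$ with $L_z=0$, and let $\hat\psi_\nu'$ be its derivative with respect to $t$. We have $|W|^2\le(K|v|^2+|v'|^2/K)\,\mathcal E$ and $\|g\|^2=2\pi/\gamma$. Equation \eqref{grow} therefore gives
\begin{equation}
 f^{1/3}|\hat\psi_0|^2+f^{-1/3}|\hat\psi_0'|^2\ge cG .
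 \label{exit}
\end{equation}

It remains to convert this amplitude into an outgoing flux. In $z<-t_1$ we drop from $U-E$ the Coulomb term and the constant $E_n-E-a_{10}t_1$, and call the resulting form $h_{\rm free}$. The dropped terms are $O(f)$, so $h_{\rm out}-h_{\rm free}$ is $O(f^{1/3})$ in the norm $\|\cdot\|_*$. The form $h_{\rm free}$ is coercive. Let $\psi_{\rm free}$ be its solution with the same boundary values as $\psi$. The Lax--Milgram lemma gives $\|\psi-\psi_{\rm free}\|_*\le Cf^{1/3}N$ on this half space.

The Landau components of $\psi_{\rm free}$ are multiples of the outgoing Airy function ${\rm Ci}={\rm Bi}+\ii\,{\rm Ai}$, which decays along the rotated ray. Their logarithmic derivatives at $t_1$ are
\[
 \mu_\nu=-(2f_z)^{1/3}\frac{{\rm Ci}'(X_\nu)}{{\rm Ci}(X_\nu)},\qquad
 X_\nu=\frac{2f^{2/3}+\gamma(2\nu+1)}{(2f_z)^{2/3}},\qquad
 \im\mu_\nu=\frac{(2f_z)^{1/3}}{\pi|{\rm Ci}(X_\nu)|^2}>0 .
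\]
Since $X_0\to2^{1/3}$, both $|\mu_0|$ and $\im\mu_0$ are of order $f^{1/3}$. For any test function $u$ on the half space, integration by parts gives
\begin{equation}
 -2h_{\rm out}(u,\psi)=\sum_\nu\mu_\nu\,\overline{\hat u_\nu}\,\hat\psi_\nu+O(f^{1/3})N\|u\|_* .
 \label{dtn}
\end{equation}
First take $u=(g/\|g\|)\exp[f^{1/3}(z+t_1)]$, for which $\|u\|_*=O(f^{1/6})$ and the left side equals $\hat\psi_0'$. This shows that $\hat\psi_0'=\mu_0\hat\psi_0+O(f^{1/2}N)$. Equations \eqref{N} and \eqref{exit} then give $f^{1/3}|\hat\psi_0|^2\ge cG$. Next take $u=\psi$. All terms of the sum have nonnegative imaginary part, so Eq.~\eqref{flux} yields
\[
 [1+o(1)]\,\Gamma_0\ge\im\mu_0\,|\hat\psi_0|^2-Cf^{1/3-2\delta}G\ge cG .
\]
This proves Eq.~\eqref{widths}, and with it part (a) for $\Gamma=\Gamma_0$. In particular, $\Gamma_m/\Gamma\to0$ for every $m\ge1$.

In the fourth step we magnify the neighborhood of $(E_c,a^0)$. Put $\Delta=\Gamma/(2n)$, $E=E_c+\Delta\zeta$, and $a=a^0+\Delta\tau$. The remainder in Eq.~\eqref{F} is far larger than $\Delta$, but its value at $a^0$ is already included in the exact energies $E^{(m)}$, and only its derivatives enter. The matrix $\bm F(E,a^0)$ is diagonal with elements $(E^{(m)}-E)[1+O(f^{1/4})]$, and $\partial\bm F/\partial a_{lq}=\bm M_{lq}+O(f^{1/4})$. Therefore
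\begin{equation}
 \Delta^{-1}\bm F\longrightarrow\sum\tau_{lq}\bm M_{lq}-\ii n\,\bm e_0\bm e_0^T-\zeta
 \label{limit}
\end{equation}
uniformly for bounded complex $\zeta$ and $\tau$. At $\tau^*$ this is the model \eqref{model}, up to a real shift.

For $\tau$ near $\tau^*$, Rouch\'e's theorem gives exactly $n$ zeros of $\det\bm F$ in a fixed large disk of the $\zeta$ plane. Their power sums are contour integrals, so they are analytic in $\tau$ and converge together with their derivatives. The map from real $\tau$ to the coefficients of the polynomial in part (c), scaled by $\Delta$, thus converges in $C^1$ to the local diffeomorphism found for the model. By the inverse function theorem it takes the value belonging to the $\zeta_j$ at a real point $\tau^*+o(1)$, and its Jacobian is nonsingular there. The mean of the zeros has imaginary part $-1+o(1)$. This proves Eq.~\eqref{placed} and part (c). Finally, the minor of $\Delta^{-1}\bm F$ without the first row and the last column tends to $b_1\cdots b_{n-1}\ne0$. The kernel of $\bm F$ is therefore one-dimensional at each zero. This completes the proof of the theorem.

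The two lowest cases are listed in Table~\ref{tab}. They follow from Eqs.~\eqref{bj} and \eqref{tau} with $p_{11}=3n/4$ and $p_{21}=\frac34n^2(4m+7-5n)$. For $n=2$ the exceptional point occurs in the first excited shell in strictly uniform fields. For $n=3$ the additional potentials near the atom are $z^2-\rho^2/2$ and $3xz$. A constant field gradient in this region thus produces an exact triple coalescence of the kind approached in Ref.~\cite{CMW09}.

\begin{table}[h]
\caption{\label{tab}Exceptional points of order $n$ in the shell $n$ for $\gamma\to0$. The ratios are limiting values, and $\re E$ has an error $O(\gamma^2)$. For $n=3$ the limit $R\to\infty$ is taken afterwards.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$n$ & $f_z/\gamma$ & $a_{11}/\Gamma$ & $a_{21}/\Gamma$ & $\re E$ & $\im E/\Gamma$\\
\hline
2 & $1/6$ & $1/6$ & -- & $-1/8-\gamma/2$ & $-1/4$\\
3 & $1/9$ & $-4(\sqrt2-1)/(27\sqrt6)$ & $-(2\sqrt2-1)/(162\sqrt6)$ & $-1/18-\gamma$ & $-1/6$
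\end{tabular}
\end{ruledtabular}
\end{table}

The order of the degeneracy has a direct spectral signature. By part (c), for every small $\epsilon>0$ there is a closed loop of real controls near the exceptional point on which the polynomial of the resonances is $X^n-\epsilon e^{\ii\theta}$, $0\le\theta\le2\pi$. One circuit permutes the $n$ resonances cyclically, and $n$ circuits restore them. This extends the test proposed in Ref.~\cite{CMW07}, where the complex energies are extracted from photoionization spectra along a loop. At the exceptional point itself the continued resolvent has a pole of order $n$. The theorem does not give a numerical threshold for $\gamma$, nor the constant prefactor of $\Gamma$. In a real atom, fine structure and radiative decay become important at very weak fields, and an experimental design would have to include them.

In summary, we have proved that hydrogen in static, nearly parallel fields has exceptional points of every order. The $n$th shell supports a point of order $n$ at every sufficiently weak magnetic field. It is reached with the minimal number $2n-2$ of real controls, and the inhomogeneous part of the electric field is smaller than the uniform part by a factor $O(\gamma)$. The same controls prescribe the relative positions and the multiplicities of all $n$ resonances.

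\end{document}
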